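\documentclass[10pt]{amsart}

\usepackage{enumerate}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\A{{\mathcal{A}}}
\def\B{{\mathcal{B}}}
\def\D{{\mathcal{D}}}
\def\F{{\mathcal{F}}}
\def\G{{\mathcal{G}}}
\def\R{{\mathbb{R}}}
\def\re{{\mathrm{re}}}
\def\im{{\mathrm{im}}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Tingley's problem for preduals]{Tingley's problem for preduals\\
through a Pythagorean inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Mori proved that a surjective isometry between the unit spheres of the preduals of two von Neumann algebras is the restriction of a real linear isometry.
We give a short proof that needs only textbook facts.
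A Pythagorean inequality, applied to the isometry and to its inverse, shows that evaluation at a unitary is carried to evaluation at a unitary, up to taking real parts.
The same proof covers the spaces of self-adjoint normal functionals.
We also give an elementary proof of Mori's companion theorem on the spaces of self-adjoint operators.
\end{abstract}
\maketitle
\thispagestyle{empty}

\section{Introduction}
By the theorem of Mazur and Ulam \cite{MU} from 1932, a surjective isometry between real normed spaces is affine.
In 1987, Tingley \cite{Ti} asked whether it is enough to know the isometry on the unit sphere.
We write $S(X)$ for the unit sphere and $\B_X$ for the closed unit ball of a Banach space $X$.

\begin{problem}\label{Tingley}
Is every surjective isometry $T:S(X)\to S(Y)$ the restriction of a real linear isometry from $X$ onto $Y$?
\end{problem}

Positive answers for von Neumann algebras were given by Tanaka \cite{Ta17} in the finite case and by Fern\'andez-Polo and Peralta \cite{FP} in general.
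Trace class operators were treated in \cite{FGPV}.
Mori then settled the case in which $X$ and $Y$ are preduals of arbitrary von Neumann algebras \cite[Theorem 4.3]{Mo}, and this theorem is our main subject.
He also settled the cases of self-adjoint operators and of self-adjoint normal functionals \cite[Theorems 5.5 and 5.9]{Mo}.

Mori's proof for preduals uses the Akemann--Pedersen description of faces \cite{AP} and Hausdorff distances between faces to obtain an isometry between unitary groups.
The Hatori--Moln\'ar theorem \cite{HM} turns this into a linear map, and a further argument identifies that map with $T$.
His self-adjoint cases rest on Dye's theorem \cite{Dy} and a separate analysis in type I$_2$.
Peralta's alternative for self-adjoint operators \cite[Theorem 5.8]{Pe} rests on the Bunce--Wright--Mackey--Gleason theorem.
In September 2026, a preprint of OpenAI \cite{OA} answered Problem \ref{Tingley} for all Banach spaces.
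That proof attains a maximal defect in an ultrapower, aligns two chords by Darbo's fixed point theorem, and excludes the resulting configuration by a case analysis.\smallskip

The proof for preduals in this paper is independent of all these results.
It uses the polar and Jordan decompositions of normal functionals, weak$^*$ compactness, and the basic facts on extreme points of unit balls, for which see \cite{KR}.
No candidate for the extension has to be constructed in advance.
The idea is to regard a functional $\varphi$ as lying above the self-adjoint functionals, with abscissa $\Re\varphi(1)$ and with height equal to the norm of its imaginary part.
Since $T$ is an isometry, it can change the abscissa only by lowering the height.
The same holds for $T^{-1}$, so the abscissa does not change.

In Section \ref{face}, we match the face exposed by a unitary with a face in the target, and we introduce the Pythagorean inequality.

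In Section \ref{predual}, we prove the theorem for preduals and for their self-adjoint parts at the same time (Theorem \ref{thm-main}).

In Section \ref{sa}, which is independent of the two preceding sections, we treat self-adjoint operators (Theorem \ref{thm-sa}).
The results of \cite{Mo} on unitary groups of C$^*$-algebras and on state and quasi-state spaces are not considered here.

\section{Faces of the unit ball of a predual}\label{face}
Let $M$ and $N$ be von Neumann algebras, which we may assume to be nonzero.
In this section and the next, $(X,Y)$ is either $(M_*,N_*)$ or the pair $(M_{*sa},N_{*sa})$ of self-adjoint parts, and $T:S(X)\to S(Y)$ is a surjective isometry.
Thus $X^*$ is $M$ or $M_{sa}$, and in the second case a unitary in $X^*$ means a self-adjoint unitary.
For $\varphi\in M_*$ we put
\[
\varphi^*(x):=\overline{\varphi(x^*)},\qquad
\varphi_\re:=\frac{\varphi+\varphi^*}{2},\qquad
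\varphi_\im:=\frac{\varphi-\varphi^*}{2i}.
\]
For $\varphi\in S(X)$ and $v\in\B_{X^*}$ we consider the faces
\[
\D(\varphi):=\{a\in\B_{X^*}\mid \varphi(a)=1\},\qquad
\F(v):=\{\psi\in S(X)\mid \psi(v)=1\}.
\]
All of our notation is used for $Y$ as well.

Let $\psi=|\psi|(v^*\,\cdot\,)$ be the polar decomposition of $\psi\in S(X)$.
The partial isometry $v$ belongs to $X^*$, and we have the familiar formula
\begin{equation}\label{eq-polar}
\D(\psi)=v+e\B_{X^*}f,\qquad\text{where } e:=1-vv^*,\quad f:=1-v^*v.
\end{equation}
Indeed, $a\in\D(\psi)$ gives $|\psi|((a-v)^*(a-v))\le0$, so $av^*v=v$.
Since $a$ is a contraction, $vv^*a=v$ follows.
The other inclusion is clear.

\begin{lemma}\label{lem-order}
Let $\varphi,\psi\in S(X)$.
Then $\D(\psi)\subset\D(\varphi)$ if and only if every point of $S(X)$ at distance $2$ from $\psi$ is at distance $2$ from $\varphi$.
Consequently, $\D(\psi)\subset\D(\varphi)$ implies $\D(T\psi)\subset\D(T\varphi)$.
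\end{lemma}
\begin{proof}
For $\chi\in S(X)$, we have $\|\psi+\chi\|=2$ exactly when $\D(\chi)$ meets $\D(\psi)$.
So the metric condition says that every $\D(\chi)$ which meets $\D(\psi)$ also meets $\D(\varphi)$.
This certainly holds if $\D(\psi)\subset\D(\varphi)$.

Conversely, assume the metric condition.
With $v,e,f$ as in \eqref{eq-polar}, put
\[
\varphi_0:=\varphi(e\,\cdot\,f),\qquad \chi:=\frac{\psi-\varphi_0}{1+\|\varphi_0\|}.
\]
Choose $b\in e\B_{X^*}f$ with $\varphi_0(b)=-\|\varphi_0\|$.
Then $\chi(v+b)=1$, so $\chi\in S(X)$ and $\D(\chi)$ meets $\D(\psi)$.
Hence there is $a\in\D(\chi)\cap\D(\varphi)$.
The equality $\chi(a)=1$ forces $\psi(a)=1$ and $\varphi_0(a)=-\|\varphi_0\|$.
Thus $a=v+eaf$ and $1=\varphi(a)=\varphi(v)-\|\varphi_0\|$.
We get $\varphi(v)=1$ and $\varphi_0=0$, so $\D(\psi)\subset\D(\varphi)$ by \eqref{eq-polar}.
\end{proof}

The next proposition is known.
It follows from the preservation of maximal convex sets (Cheng and Dong \cite{CD}, Tanaka \cite{Ta14}) and of their opposites (\cite{Ti}, \cite[Proposition 2.3]{Mo}).
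The lemma, which is in the spirit of those papers, gives it directly.

\begin{proposition}\label{prop-face}
For every unitary $u\in X^*$ there is an extreme point $v$ of $\B_{Y^*}$ such that
\begin{equation}\label{eq-match}
T(\F(u))\subset\F(v)\quad\text{and}\quad T(-\F(u))\subset-\F(v).
\end{equation}
\end{proposition}
\begin{proof}
For $\varphi\in\F(u)$, the set $K_\varphi:=\D(T\varphi)\cap(-\D(T(-\varphi)))$ is a weak$^*$-compact face of $\B_{Y^*}$.
It is nonempty because $\|T\varphi-T(-\varphi)\|=2$.
If $\varphi$ is the average of $\varphi_1,\dots,\varphi_n\in\F(u)$, then $\D(\pm\varphi)\subset\D(\pm\varphi_j)$, so Lemma \ref{lem-order} gives $K_\varphi\subset K_{\varphi_j}$ for every $j$.
By compactness, the intersection of all the $K_\varphi$ is a nonempty weak$^*$-compact face.
Let $v$ be one of its extreme points.
\end{proof}

Recall that an extreme point of $\B_N$ is a partial isometry, and that an extreme point of $\B_{N_{sa}}$ is a unitary.

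We now define the height mentioned in the introduction.
For $v\in\B_{X^*}$ and $\varphi\in X$, put
\[
\A_v:=\{a\in\B_{X^*}\mid v^*a+a^*v=0\},\qquad
\rho_v(\varphi):=\sup_{a\in\A_v}\Re\varphi(a).
\]
Then $\rho_v$ is a seminorm on the real vector space $X$.
If $a\in\A_v$ and $s,t\in\R$, then $\|sv+ta\|^2=\|s^2v^*v+t^2a^*a\|\le s^2+t^2$.
Evaluating $\varphi$ at these elements, we obtain
\begin{equation}\label{eq-pyth}
(\Re\varphi(v))^2+\rho_v(\varphi)^2\le\|\varphi\|^2.
\end{equation}
In particular, $\rho_v$ vanishes on $\pm\F(v)$.
For $X=M_*$, the sets $\A_1$ and $\A_i$ consist of the skew-adjoint and the self-adjoint contractions respectively, so
\begin{equation}\label{eq-reim}
\rho_1(\varphi)=\|\varphi_\im\|,\qquad \rho_i(\varphi)=\|\varphi_\re\|.
\end{equation}

Inequality \eqref{eq-pyth} and its proof are adapted from \cite[Lemma 4.4]{Mo}, which is the case of a self-adjoint functional and a self-adjoint unitary.
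Mori applies it to states, after the linear map has been constructed.
We apply it to the whole sphere from the start.

\section{Tingley's problem between preduals}\label{predual}
We first find a line along which \eqref{eq-pyth} is sharp.
For a unitary $u\in X^*$, let $H_u$ be the real linear span of $\F(u)$.

\begin{lemma}\label{lem-line}
Let $u\in X^*$ be a unitary.
\begin{enumerate}[$(a)$]
\item Every unit vector of $H_u$ has the form $\lambda\alpha-(1-\lambda)\beta$ with $\alpha,\beta\in\F(u)$ and $0\le\lambda\le1$.
\item For every $\varphi\in S(X)$ there are $h\in H_u$ and $\sigma\in\F(u)$ such that $\|h\|\le1$, $h(u)=\Re\varphi(u)$ and
\[
\|\varphi-(h+c\sigma)\|^2\le\rho_u(\varphi)^2+c^2\quad\text{for all } c\in\R.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Let $X=M_*$.
The linear isometry $\varphi\mapsto\varphi(u\,\cdot\,)$ allows us to assume $u=1$.
Then $\F(1)$ is the set of normal states, and $(a)$ is the Jordan decomposition.
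For $(b)$, put $r:=\rho_1(\varphi)=\|\varphi_\im\|$ and write $\varphi_\im=r(\lambda\alpha-(1-\lambda)\beta)$ as in $(a)$.
With $h:=\varphi_\re$ and $\sigma:=\lambda\alpha+(1-\lambda)\beta$, the functional
\[
\varphi-(h+c\sigma)=\lambda(ir-c)\alpha+(1-\lambda)(-ir-c)\beta
\]
has norm at most $\sqrt{r^2+c^2}$.

Let $X=M_{*sa}$.
Find $\alpha,\beta,h,\sigma$ in $M_*$ as above, and apply the contraction $\psi\mapsto\psi_\re$ to them.
As $u=u^*$, their values at $u$ do not change.
It remains to see that $\rho_u(\varphi)$ is the same in $M_{*sa}$ as in $M_*$.
If $a\in\B_M$ and $ua+a^*u=0$, then also $au+ua^*=0$.
Hence the self-adjoint contraction $b:=(a+a^*)/2$ satisfies $ub+bu=0$, and $\varphi(b)=\Re\varphi(a)$.
\end{proof}

The following estimate is the heart of the proof.
Its first step concerns points lying metrically between a face and its opposite, which were also exploited by Mori and Ozawa \cite{MO}.

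\begin{proposition}\label{prop-key}
Suppose a unitary $u\in X^*$ and an element $v\in\B_{Y^*}$ satisfy \eqref{eq-match}.
Then for every $\varphi\in S(X)$,
\[
\bigl(\Re(T\varphi)(v)-\Re\varphi(u)\bigr)^2+\rho_v(T\varphi)^2\le\rho_u(\varphi)^2.
\]
\end{proposition}
\begin{proof}
First take a unit vector $\omega=\lambda\alpha-(1-\lambda)\beta$ of $H_u$, and put $\ell:=\omega(u)=2\lambda-1$.
Then $\|\omega-\alpha\|\le1-\ell$ and $\|\omega+\beta\|\le1+\ell$.
We have $T\alpha\in\F(v)$ and $T(-\beta)\in-\F(v)$, so \eqref{eq-pyth}, applied to $T\omega-T\alpha$ and $T\omega-T(-\beta)$, gives
\[
\bigl(1\mp\Re(T\omega)(v)\bigr)^2+\rho_v(T\omega)^2\le(1\mp\ell)^2.
\]
These two inequalities force
\begin{equation}\label{eq-axis}
\Re(T\omega)(v)=\omega(u)\quad\text{and}\quad\rho_v(T\omega)=0.
\end{equation}

Now let $\varphi\in S(X)$, put $d:=\Re(T\varphi)(v)-\Re\varphi(u)$, and take $h,\sigma$ from Lemma \ref{lem-line}.
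Since $\|h\|\le1$, both half-lines $h\pm[0,\infty)\sigma$ meet $S(X)$.
So we can choose $c\in\R$ with $cd\le0$ such that $\omega:=h+c\sigma$ has norm one.
By \eqref{eq-axis} and \eqref{eq-pyth},
\[
(d-c)^2+\rho_v(T\varphi)^2\le\|T\varphi-T\omega\|^2=\|\varphi-\omega\|^2\le\rho_u(\varphi)^2+c^2.
\]
Since $(d-c)^2\ge d^2+c^2$, the assertion follows.
\end{proof}

To use this estimate for $T^{-1}$ too, we need $v$ to be a unitary.
As in \cite[Lemmas 3.1 and 4.2]{Mo}, this is detected with the help of $iu$.

\begin{lemma}\label{lem-unitary}
The element $v$ in Proposition \ref{prop-face} is a unitary.
\end{lemma}
\begin{proof}
Only the case $X=M_*$ needs a proof.
Replacing $T$ by $\varphi\mapsto T(\varphi(u^*\,\cdot\,))$, we assume $u=1$.
Let $w$ be a partial isometry given by Proposition \ref{prop-face} for the unitary $i$, and put $q:=1-vv^*$.

We claim that $qa=0$ for every partial isometry $a\in\A_w$.
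Take a unit vector $\xi$ in the initial space of $a$, and define $\varphi\in S(M_*)$ by $T\varphi=\langle\,\cdot\,\xi,a\xi\rangle$.
Proposition \ref{prop-key} and \eqref{eq-reim} give $1=\rho_w(T\varphi)\le\|\varphi_\re\|$.
So $h:=\varphi_\re$ has norm one.
As $h$ is the midpoint of $\varphi$ and $\varphi^*$, we have $\D(h)\subset\D(\varphi)$, and hence $\D(Th)\subset\D(T\varphi)$ by Lemma \ref{lem-order}.
Proposition \ref{prop-key} also gives $\rho_v(Th)\le\rho_1(h)=0$.
Since $q\B_N\subset\A_v$, the functional $Th$ vanishes on $qN$.
Thus for any $b\in\D(Th)$ we have $(1-q)b\in\D(Th)\subset\D(T\varphi)$.
This means $(1-q)b\xi=a\xi$, so $qa\xi=0$, as claimed.

The claim applies to $a=iw$ and to $a=1-ww^*$.
Therefore $q=qww^*+q(1-ww^*)=0$, that is, $vv^*=1$.
The same argument for the isometry $\varphi\mapsto(T\varphi)^*$, with $v^*,w^*$ in place of $v,w$, gives $v^*v=1$.
\end{proof}

We can now prove the main theorem.

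\begin{theorem}[Mori {\cite[Theorems 4.3 and 5.9]{Mo}}]\label{thm-main}
Let $M$ and $N$ be von Neumann algebras, and let $(X,Y)$ be $(M_*,N_*)$ or $(M_{*sa},N_{*sa})$.
Every surjective isometry $T:S(X)\to S(Y)$ has a unique extension to a real linear isometry from $X$ onto $Y$.
\end{theorem}
\begin{proof}
Let $v\in Y^*$ be a unitary.
Proposition \ref{prop-face} and Lemma \ref{lem-unitary}, applied to $T^{-1}$, give a unitary $u\in X^*$ with $T^{-1}(\pm\F(v))\subset\pm\F(u)$.
Proposition \ref{prop-face} then gives $v'\in\B_{Y^*}$ with $T(\pm\F(u))\subset\pm\F(v')$, and thus $\F(v)\subset\F(v')$.
For each unit vector $\xi$, the face $\F(v)$ contains $\langle\,\cdot\,\xi,v\xi\rangle$, or its self-adjoint part if $Y=N_{*sa}$.
Hence $\Re\langle v'\xi,v\xi\rangle=1$ for all such $\xi$, and $v'=v$.

Proposition \ref{prop-key} now applies both to $(T,u,v)$ at $\varphi$ and to $(T^{-1},v,u)$ at $T\varphi$.
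When we add the two inequalities, the heights cancel and we obtain
\[
\Re(T\varphi)(v)=\Re\varphi(u)\quad\text{for all }\varphi\in S(X).
\]

The rest is a standard step (compare \cite[Lemma 2.1]{FW} and \cite[Lemma 6]{MO}).
Suppose $\sum_jt_j\varphi_j=0$ is a finite relation with $t_j\in\R$ and $\varphi_j\in S(X)$.
Then $\psi:=\sum_jt_jT\varphi_j$ satisfies $\Re\psi(v)=0$ for every unitary $v\in Y^*$.
The real span of these unitaries is dense in $Y^*$, so $\psi=0$.
Hence $T$ extends to a real linear map $X\to Y$, which is clearly unique.
This map carries $S(X)$ onto $S(Y)$, so it is a surjective isometry.
\end{proof}

\section{Tingley's problem between the spaces of self-adjoint operators}\label{sa}
Here we show that, after a normalization, the homogeneous extension of the isometry commutes with the addition of scalars.
Adding suitable scalars then brings any two operators onto a common sphere.

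The normalization comes from the fact that $1$ is a spear vector of $M_{sa}$ in the sense of \cite{KMMP}: every point of $S(M_{sa})$ is at distance $2$ from $1$ or from $-1$.

\begin{lemma}\label{lem-central}
If $T:S(M_{sa})\to S(N_{sa})$ is a surjective isometry, then $T(1)$ is a central unitary and $T(-1)=-T(1)$.
\end{lemma}
\begin{proof}
Put $z:=T(1)$ and $z':=T(-1)$.
No $y\in S(N_{sa})$ is at distance less than $2$ from both $z$ and $z'$.
If $m:=(z+z')/2\ne0$, then $y:=m/\|m\|$ is within $2-\|m\|$ of both.
So $z'=-z$.
If $z^2\ne1$, then $z$ has a nonzero spectral projection $y$ with $\|zy\|<1$, and $\|z\pm y\|<2$.
So $z^2=1$.
If $z$ is not central, take $b\in N_{sa}$ such that $y:=b-zbz$ has norm one.
Then $zy=-yz$ and $\|z\pm y\|=\sqrt2$, which is again impossible.
\end{proof}

For $y\in S(M_{sa})$, let $\G(y)$ be the set of those $x\in S(M_{sa})$ which satisfy $\|x+w\|=2$ whenever $w\in S(M_{sa})$ and $\|y+w\|=2$.
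Replacing $w$ by $-w$ shows that this definition involves only distances in the sphere.
Peralta \cite{Pe2} used a similar construction, with distance $1$, to characterize projections.

\begin{lemma}\label{lem-proj}
\begin{enumerate}[$(a)$]
\item For a nonzero projection $p$ and $x\in S(M_{sa})$, the following are equivalent:
{\rm(i)} $xp=p$;
{\rm(ii)} $x\in\G(p)$;
{\rm(iii)} $\|x+e\|=2$ for every nonzero projection $e\le p$.
\item A positive $y\in S(M_{sa})$ is a projection if and only if $\|x-y\|\le1$ for all $x\in\G(y)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $y,w\in S(M_{sa})$ with $y\ge0$.
Since $y+w\ge-1$, we have $\|y+w\|=2$ exactly when some state $f$, not necessarily normal, satisfies $f(y)=f(w)=1$.
In particular, a point $x\in S(M_{sa})$ lies in $\G(y)$ if $f(x)=1$ for every state $f$ with $f(y)=1$.\smallskip

\noindent
$(a)$ The last remark gives (i)$\Rightarrow$(ii), and (ii)$\Rightarrow$(iii) holds because $\|p+e\|=2$.
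If (i) fails, then $pxp\ne p$, so $exe\le(1-\varepsilon)e$ for some $\varepsilon>0$ and some nonzero projection $e\le p$.
No state satisfies $f(e)=f(x)=1$, and (iii) fails.\smallskip

\noindent
$(b)$ If $y$ is a projection and $x\in\G(y)$, then $x-y=x(1-y)$ by $(a)$.
If $y$ is not a projection, it has a spectral value $\lambda\in(0,1)$.
Take a continuous $g:[0,1]\to[-1,1]$ with $g(1)=1$ and $g(\lambda)=-1$.
Then $g(y)\in\G(y)$ by the remark above, and $\|g(y)-y\|\ge1+\lambda$.
\end{proof}

\begin{theorem}[Mori {\cite[Theorem 5.5]{Mo}}]\label{thm-sa}
Let $M$ and $N$ be von Neumann algebras.
Every surjective isometry $T:S(M_{sa})\to S(N_{sa})$ has a unique extension to a linear isometry from $M_{sa}$ onto $N_{sa}$.
\end{theorem}
\begin{proof}
By Lemma \ref{lem-central}, we may multiply $T$ by $T(1)$ and assume $T(\pm1)=\pm1$.
The positive elements of the sphere are those within distance $1$ of $1$.
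So by Lemma \ref{lem-proj}, $T$ restricts to an order isomorphism between the sets of nonzero projections.
The same is true of $T'(x):=-T(-x)$.
For nonzero projections $e\le p$ we have $\|T'(p)+T(e)\|=\|p+e\|=2$, so $T(p)\le T'(p)$ by Lemma \ref{lem-proj}$(a)$.
By symmetry, $T(p)=T'(p)$.
It follows that $T(\pm\G(p))=\pm\G(T(p))$.

Put $\widetilde T(x):=\|x\|\,T(x/\|x\|)$ for $x\ne0$, and $\widetilde T(0):=0$.
This is a continuous bijection $M_{sa}\to N_{sa}$ which preserves the distance between any two elements of equal norm.
We claim that for $\ell\in\R$ and a nonzero projection $p$,
\begin{equation}\label{eq-eigen}
xp=\ell p\quad\Longrightarrow\quad\widetilde T(x)T(p)=\ell\,T(p).
\end{equation}
The argument follows \cite[Section 5]{MO}.
We may assume $\|x\|=1$.
The element $x(1-p)\pm p$ belongs to $\pm\G(p)$ and is at distance $1\mp\ell$ from $x$.
So every unit vector $\xi$ in the range of $T(p)$ satisfies $\|T(x)\xi\mp\xi\|\le1\mp\ell$.
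In a Hilbert space, these two inequalities give $T(x)\xi=\ell\xi$.

Suppose $x$ has finite spectrum, with eigenprojections $p_1,\dots,p_n$.
Then $\bigvee_jT(p_j)=1$, because $T$ is an order isomorphism on projections.
Applying \eqref{eq-eigen} to $x$ and $x+t$, we get
\begin{equation}\label{eq-shift}
\widetilde T(x+t)=\widetilde T(x)+t\quad\text{for all } t\in\R.
\end{equation}
By continuity, this holds for every $x\in M_{sa}$.

Finally, let $x,y\in M_{sa}$ and $s>\|x\|+\|y\|$.
The function $t\mapsto\|x+s+t\|-\|y+t\|$ is positive at $0$ and negative at $-s$, so it vanishes at some $t$.
For this $t$, the distance between $x+s+t$ and $y+t$ is preserved, and \eqref{eq-shift} gives
\[
\|\widetilde T(x)-\widetilde T(y)+s\|=\|x-y+s\|.
\]
Both operators inside the norms are positive, so $\widetilde T(x)-\widetilde T(y)$ and $x-y$ have the same largest spectral value.
Exchanging $x$ and $y$ shows that they have the same smallest spectral value.
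Thus $\widetilde T$ is a surjective isometry fixing $0$, and it is linear by the Mazur--Ulam theorem.
Uniqueness is clear.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AP} C.~A. Akemann and G.~K. Pedersen, \emph{Facial structure in operator algebra theory}, Proc. London Math. Soc. (3) \textbf{64} (1992), 418--448.

\bibitem{CD} L. Cheng and Y. Dong, \emph{On a generalized Mazur--Ulam question: extension of isometries between unit spheres of Banach spaces}, J. Math. Anal. Appl. \textbf{377} (2011), 464--470.

\bibitem{Dy} H.~A. Dye, \emph{On the geometry of projections in certain operator algebras}, Ann. of Math. (2) \textbf{61} (1955), 73--89.

\bibitem{FW} X.~N. Fang and J.~H. Wang, \emph{Extension of isometries between the unit spheres of normed space $E$ and $C(\Omega)$}, Acta Math. Sin. (Engl. Ser.) \textbf{22} (2006), 1819--1824.

\bibitem{FGPV} F.~J. Fern\'andez-Polo, J.~J. Garc\'es, A.~M. Peralta and I. Villanueva, \emph{Tingley's problem for spaces of trace class operators}, Linear Algebra Appl. \textbf{529} (2017), 294--323.

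\bibitem{FP} F.~J. Fern\'andez-Polo and A.~M. Peralta, \emph{On the extension of isometries between the unit spheres of von Neumann algebras}, J. Math. Anal. Appl. \textbf{466} (2018), 127--143.

\bibitem{HM} O. Hatori and L. Moln\'ar, \emph{Isometries of the unitary groups and Thompson isometries of the spaces of invertible positive elements in C$^*$-algebras}, J. Math. Anal. Appl. \textbf{409} (2014), 158--167.

\bibitem{KMMP} V. Kadets, M. Mart\'in, J. Mer\'i and A. P\'erez, \emph{Spear operators between Banach spaces}, Lecture Notes in Math. \textbf{2205}, Springer, 2018.

\bibitem{KR} R.~V. Kadison and J.~R. Ringrose, \emph{Fundamentals of the theory of operator algebras}, Vols. I and II, Academic Press, 1983 and 1986.

\bibitem{MU} S. Mazur and S. Ulam, \emph{Sur les transformations isom\'etriques d'espaces vectoriels norm\'es}, C. R. Acad. Sci. Paris \textbf{194} (1932), 946--948.

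\bibitem{Mo} M. Mori, \emph{Tingley's problem through the facial structure of operator algebras}, J. Math. Anal. Appl. \textbf{466} (2018), 1281--1298; arXiv:1712.09192.

\bibitem{MO} M. Mori and N. Ozawa, \emph{Mankiewicz's theorem and the Mazur--Ulam property for C$^*$-algebras}, Studia Math. \textbf{250} (2020), 265--281; arXiv:1804.10674.

\bibitem{OA} OpenAI, \emph{A positive solution to Tingley's problem}, preprint, September 23, 2026, \texttt{github.com/openai/math}.

\bibitem{Pe} A.~M. Peralta, \emph{A survey on Tingley's problem for operator algebras}, Acta Sci. Math. (Szeged) \textbf{84} (2018), 81--123.

\bibitem{Pe2} A.~M. Peralta, \emph{Characterizing projections among positive operators in the unit sphere}, Adv. Oper. Theory \textbf{3} (2018), 731--744.

\bibitem{Ta14} R. Tanaka, \emph{A further property of spherical isometries}, Bull. Aust. Math. Soc. \textbf{90} (2014), 304--310.

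\bibitem{Ta17} R. Tanaka, \emph{Tingley's problem on finite von Neumann algebras}, J. Math. Anal. Appl. \textbf{451} (2017), 319--326.

\bibitem{Ti} D. Tingley, \emph{Isometries of the unit sphere}, Geom. Dedicata \textbf{22} (1987), 371--378.

\end{thebibliography}

\end{document}
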